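\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}
\usepackage{tikz-cd}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\rZ}{\widetilde{\mathbb Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sset}{\mathsf{sSet}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
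\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\sm}{\wedge}

\begin{document}

\title{Fibrant commutative $\Gamma$-rings are algebras over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the infinite symmetric product is homotopy initial among special commutative $\Gamma$-rings. Hence every stably fibrant commutative $\Gamma$-ring is canonically an $E_\infty$-algebra over $H\Z$, and a stable homotopy theory with a strictly symmetric multiplicative model of its zeroth space functor is $\Z$-linear. Stably fibrant commutative $\Gamma$-rings agree with simplicial commutative rings rationally, but not integrally.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Moore, a connected simplicial commutative monoid is a product of Eilenberg--Mac Lane spaces (see \cite{DT}). Lewis \cite{Lewis} deduced that no point-set model of spectra has a zeroth space functor which is both homotopically correct and lax symmetric monoidal. The same difficulty affects Segal's $\Gamma$-spaces \cite{Segal}. Monoids for their smash product \cite{Lydakis}, called $\Gamma$-rings, model all connective ring spectra (see \cite{Schwede, MMSS}), but the comparison theorems of \cite{MMSS} leave out the commutative ones. Commutative $\Gamma$-rings have nevertheless been proposed as a foundation for algebraic geometry over the sphere spectrum (see \cite{TV, CC}). Lawson \cite{Lawson} showed that they do not model all connective $E_\infty$-rings, since Dyer--Lashof operations of positive degree vanish on their zeroth homology.

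These obstructions leave two questions open. If it is not the sphere, what is the ground ring of the commutative $\Gamma$-rings that satisfy Segal's condition? And can a stable homotopy theory escape Lewis's theorem without being linear over the integers? We answer both. Write $H\N$ for the commutative $\Gamma$-ring given by the infinite symmetric product. Its spectrum is $H\Z$.

\begin{thm}\label{thm: intro}
Let $R$ be a special commutative $\Gamma$-ring, for instance a stably fibrant one. Then the derived space of maps of commutative $\Gamma$-rings $H\N\to R$ is contractible. In particular, the ring spectrum associated with $R$ is canonically an $E_\infty$-algebra over $H\Z$.
\end{thm}

Here mapping spaces are derived with respect to level equivalences. Informally, the theorem says that a strictly commutative multiplication makes the addition strictly commutative as well. It follows that the answer to the second question is no; see Corollary \ref{cor: lewis}. We also prove that a stably fibrant commutative $\Gamma$-ring in which $n=0$ is an $E_\infty$-algebra over $H\Z/n$. These conclusions are stronger than a splitting into Eilenberg--Mac Lane spaces or spectra. In Example \ref{ex: two-stage}, they exclude an $E_\infty$-ring on which the obstructions of Lewis and Lawson both vanish.

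In view of Theorem \ref{thm: intro}, one may expect stably fibrant commutative $\Gamma$-rings to be just simplicial commutative rings. We prove in Theorem \ref{thm: comparison} that this holds over $\Q$ and fails over $\Z$.

Segal's condition is needed in all of our results, as the sphere spectrum is itself a commutative $\Gamma$-ring. We also stress that we do not classify the $H\Z$-algebras that occur. Every simplicial commutative ring occurs, while Lawson's theorem excludes the free $E_\infty$-algebra over $H\Z$ on a class of degree zero. We do not know whether the underlying $E_\infty$-ring of a stably fibrant commutative $\Gamma$-ring is always that of a simplicial commutative ring.

Section \ref{sec: definitions} fixes the notation and states the standard results we use. Section \ref{sec: initial} proves that $H\N$ is initial. Like the arguments of Lewis and Lawson, the proof exploits the strict symmetry of powers. Its main step is Lemma \ref{lem: fixed points}, a multiplicative form of the usual transfer argument. Section \ref{sec: ring spectra} draws the consequences for ring spectra, and Section \ref{sec: comparison} contains the comparison with simplicial commutative rings.

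\section{Definitions and Preliminaries}\label{sec: definitions}

Let $\Gamma$ be the category of finite pointed sets, with the smash product. Categories of finite sets are tacitly replaced by skeleta. For a pointed set $X$, we write $X^\circ$ for the complement of the base point. We denote by $\cS$ and $\Sp$ the $\infty$-categories of spaces and of spectra.

\begin{defi}
A \emph{$\Gamma$-space} is a functor $R:\Gamma\to\sset_*$ with $R(*)=*$. A \emph{commutative $\Gamma$-ring} is a $\Gamma$-space with a lax symmetric monoidal structure, that is, a vertex $1\in R(S^0)$ and natural maps
\[
R(X)\sm R(Y)\longrightarrow R(X\sm Y)
\]
which are strictly unital, associative and commutative. A $\Gamma$-space is \emph{special} if, for every finite set $S$, the collapse maps induce a weak equivalence $R(S_+)\to R(S^0)^S$. It is \emph{very special} if moreover the resulting addition on $\pi_0R(S^0)$ has inverses.
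\end{defi}

A $\Gamma$-space is fibrant in the stable model structure of \cite[Section 1]{Schwede} if and only if it is very special and takes values in Kan complexes.

\begin{ex}
A simplicial commutative semiring $B$ defines a special commutative $\Gamma$-ring $HB$, with $HB(X)=\bigoplus_{X^\circ}B$. In particular $H\N(X)=\SP(X)$ is the free commutative monoid on $X$ with the base point as neutral element, and $H\Z(X)=\rZ[X]$ is the reduced free abelian group.
\end{ex}

The next result is due to Quillen \cite[II.4]{Quillen} and Bergner \cite{Bergner}. In this form it can be found in \cite[5.5.8.10, 5.5.8.15, 5.5.9.1, 5.5.9.3]{HTT}.

\begin{prop}\label{prop: varieties}
Let $\mathcal V$ be a finitary many-sorted variety of algebras, and let $\mathcal F\subseteq\mathcal V$ be the full subcategory of finitely generated free algebras.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item Simplicial objects in $\mathcal V$ form a simplicial model category in which weak equivalences, fibrations and cotensors are those of the underlying simplicial sets.
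\item\label{item: presheaves} Its underlying $\infty$-category is the full subcategory of $\Fun(\mathcal F^\op,\cS)$ on the functors preserving finite products. This subcategory is closed under sifted colimits, and is freely generated by $\mathcal F$ under sifted colimits.
\end{enumerate}
\end{prop}

The proposition applies to simplicial commutative monoids and semirings. It also applies to commutative $\Gamma$-rings, with one sort for each $X\neq *$. In that case the weak equivalences are the level equivalences, and we denote the underlying $\infty$-category by $\cR$. We write $\Map$ for simplicial mapping spaces and $\Map_\cR$ for mapping spaces in $\cR$. The two agree when the source is cofibrant and the target is level fibrant.

Let us recall how to pass to ring spectra. Commutative algebras for the Day convolution on $\Fun(\Gamma,\cS)$ are lax symmetric monoidal functors \cite[2.2.6.9]{HA}. The symmetric monoidal functor $\Gamma^\op\to\Sp$ sending $X$ to the dual of $\Sigma^\infty X$ extends to a symmetric monoidal left adjoint (see \cite[4.8.1.10--4.8.1.13]{HA}):
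\begin{equation}\label{eq: stabilization}
\begin{tikzcd}
{|-|}:\Fun(\Gamma,\cS)\ar[shift left]{r} & \Sp,\ar[shift left]{l}
\end{tikzcd}
\end{equation}
whose right adjoint sends $E$ to $\Omega^\infty(E\sm-)$. We obtain a functor $|-|:\cR\to\CAlg(\Sp)$.

For a $\Gamma$-space $F$, extended degreewise to simplicial sets, $|F|$ is the usual spectrum $\{F(S^n)\}$. The unit $F\to\Omega^\infty(|F|\sm-)$ becomes an equivalence after applying $|-|$, and it is a level equivalence if $F$ is very special (see \cite{Segal, BF}). If $F$ takes values in simplicial abelian groups, the target of the unit is modelled by $X\mapsto\mathsf{colim}_n\,\Omega^nF(X\sm S^n)$. Finally, the map $\SP(S^n)\to\rZ[S^n]$ is a weak equivalence for $n\geq1$ by \cite{DT}, so that $|H\N|$ is the $E_\infty$-ring $H\Z$.

\section{The Initial Special $\Gamma$-Ring}\label{sec: initial}

The following is a point-set form of the first part of Theorem \ref{thm: intro}.

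\begin{thm}\label{thm: initial}
There is a cofibrant commutative $\Gamma$-ring $N$, with a level equivalence $N\to H\N$, such that $\Map(N,R)$ is contractible for every level fibrant special commutative $\Gamma$-ring $R$. Hence $H\N$ is initial in the full subcategory of $\cR$ on the special objects.
\end{thm}

We first isolate the part of the structure of a commutative $\Gamma$-ring that does not involve addition. Let $\Inj$ be the category of non-empty finite sets and injections. It is symmetric monoidal under the Cartesian product, with unit the one-point set $\pt$.

\begin{defi}
A \emph{monomial system} is a lax symmetric monoidal functor $M:\Inj^\op\to(\sset,\times)$.
\end{defi}

Thus $M$ has restriction maps along injections, products $M(S)\times M(T)\to M(S\times T)$, and a unit in $M(\pt)$. The group $\Sigma_S$ of permutations of $S$ acts on $M(S)$. Monomial systems are the simplicial objects of a many-sorted variety, so Proposition \ref{prop: varieties} applies to them.

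\begin{ex}
A simplicial commutative monoid $A$ defines a monomial system $A^\bullet$, with $A^\bullet(S)=A^S$ and product $(a_s)_s\cdot(b_t)_t=(a_sb_t)_{s,t}$. The functor $A\mapsto A^\bullet$ is right adjoint to $M\mapsto M(\pt)$. The unit $M(S)\to M(\pt)^S$ is given by restriction to the points of $S$.
\end{ex}

\begin{ex}
An injection $i:S\to T$ has a collapse map $i^!:T_+\to S_+$, which is inverse to $i$ on its image and sends the rest to the base point. This defines a strong symmetric monoidal functor $\Inj^\op\to\Gamma$. Hence a commutative $\Gamma$-ring $R$ defines a monomial system $\Phi R$, with $\Phi R(S)=R(S_+)$.
\end{ex}

\begin{lem}\label{lem: left adjoint}
The functor $\Phi$ has a left adjoint $U$, given by:
\begin{equation}\label{eq: U}
UM(X)=*\;\sqcup\;\coprod_{k\geq1}\Big(M(\{1,\ldots,k\})\times(X^\circ)^k\Big)\big/\Sigma_k.
\end{equation}
For a commutative monoid $A$ with monoid semiring $\N[A]$, we have $U(A^\bullet)\cong H\N[A]$. In particular $U$ sends the terminal monomial system to $H\N$.
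\end{lem}

\begin{proof}
We work in each simplicial degree. The elements of \eqref{eq: U} other than the base point are isomorphism classes $[S,m,\varphi]$, with $S$ non-empty, $m\in M(S)$ and $\varphi:S\to X^\circ$. We extend this notation to all maps $\varphi:S\to X$. Setting $S'=\varphi^{-1}(X^\circ)$, let $[S,m,\varphi]$ mean $[S',m|_{S'},\varphi|_{S'}]$ if $S'$ is non-empty, and the base point otherwise. For $f:X\to Y$ in $\Gamma$, define:
\[
f_*[S,m,\varphi]=[S,m,f\varphi],\qquad [S,m,\varphi]\cdot[T,n,\chi]=[S\times T,\,m\cdot n,\,\varphi\sm\chi].
\]
Both formulas are compatible with the extended notation, the second because $(S\times T)'=S'\times T'$. They therefore define a functor and a natural product. The product inherits unitality, associativity and commutativity from $M$.

Let $\eta:M\to\Phi UM$ send $m\in M(S)$ to $[S,m,S\subset S_+]$. This is a map of monomial systems. Regarding $\varphi$ as a pointed map $S_+\to X$, we have $[S,m,\varphi]=\varphi_*\eta(m)$. So a map $g:M\to\Phi R$ has at most one extension $UM\to R$, namely:
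\[
[S,m,\varphi]\longmapsto\varphi_*\,g(m).
\]
This formula is compatible with the extended notation, because $\varphi$ factors through the collapse map $S_+\to S'_+$. It is then natural in $X$, and it is multiplicative and unital since $g$ is. This proves the adjunction.

The last isomorphism sends $[S,(a_s)_s,\varphi]$ to $\sum_{s}a_s\,\varphi(s)$.
\end{proof}

Maps from $UM$ to a special $\Gamma$-ring depend only on the commutative monoid $M(\pt)$.

\begin{lem}\label{lem: maps}
Let $M$ be a cofibrant monomial system. Then $UM$ and $M(\pt)$ are cofibrant. For every level fibrant special commutative $\Gamma$-ring $R$, restriction gives a weak equivalence:
\[
\Map(UM,R)\stackrel{\simeq}{\longrightarrow}\Map\big(M(\pt),R(S^0)\big),
\]
where the target is the space of maps of simplicial commutative monoids.
\end{lem}

\begin{proof}
The right adjoints $\Phi$ and $(-)^\bullet$ preserve fibrations, weak equivalences and cotensors. Hence both adjunctions are simplicial Quillen adjunctions, which gives the first claim. As $R$ is special and level fibrant, the unit $\Phi R\to R(S^0)^\bullet$ is a weak equivalence between fibrant monomial systems. Therefore:
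\[
\Map(UM,R)\cong\Map(M,\Phi R)\stackrel{\simeq}{\longrightarrow}\Map\big(M,R(S^0)^\bullet\big)\cong\Map\big(M(\pt),R(S^0)\big).\qedhere
\]
\end{proof}

Choose a cofibrant monomial system $Q$ with a trivial fibration to the terminal system. Each $Q(S)$ is contractible, but formula \eqref{eq: U} involves strict orbits. If $\Sigma_S$ acted freely on $Q(S)$, then $UQ(S^0)$ would be $\coprod_kB\Sigma_k$, as one expects of a model for the sphere spectrum. We show that cofibrancy makes the action homotopically trivial instead.

\begin{lem}\label{lem: fixed points}
For every non-empty finite set $S$ and every subgroup $G\leq\Sigma_S$, the fixed points $Q(S)^G$ and the orbits $Q(S)/G$ are weakly contractible.
\end{lem}

\begin{proof}
The diagonal $\Delta:S\to S\times S$ is injective, so we can define a product on $Q(S)$ by:
\[
m\ast m'=\Delta^*(m\cdot m').
\]
It is strictly associative and commutative. It commutes with restriction along injections, and in particular with the action of $\Sigma_S$. For $m,m'\in Q(S)$ and $n,n'\in Q(T)$, the symmetry of $Q$ gives:
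\[
(m\cdot n)\ast(m'\cdot n')=(m\ast m')\cdot(n\ast n').
\]
Also $1\ast1=1$ in $Q(\pt)$. Hence, for each $r\geq1$, the $r$-th power $\psi_r(m)=m\ast\cdots\ast m$ is a map of monomial systems $\psi_r:Q\to Q$.

Since $Q$ is cofibrant and $Q\to*$ is a trivial fibration, $\Map(Q,Q)$ is a contractible Kan complex. So there is a map of monomial systems $Q\to Q^{\Delta^1}$ which is a homotopy from the identity to $\psi_r$. Its value at $S$ is a $\Sigma_S$-equivariant homotopy $Q(S)\times\Delta^1\to Q(S)$. Thus the restriction of $\psi_r$ to $Q(S)^G$ is homotopic to the identity.

Now let $r$ be the order of $G$, and let $\nu(m)$ be the $\ast$-product of the elements $gm$ for $g\in G$. By commutativity, $\nu(m)$ is fixed by $G$. We get a commutative diagram:
\[
\begin{tikzcd}[column sep=small]
Q(S)^G\ar{rr}{\psi_r}\ar[hook]{dr} && Q(S)^G\\
& Q(S).\ar{ur}[swap]{\nu} &
\end{tikzcd}
\]
So $Q(S)^G$ is a retract up to homotopy of the contractible space $Q(S)$, and is weakly contractible.

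The same holds for all subgroups of $G$. The geometric realization of $Q(S)$ is a $G$-CW complex, and realization commutes with fixed points and orbits. By the equivariant Whitehead theorem, this complex is $G$-equivariantly contractible. Its orbit space is therefore contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: initial}]
Let $N=UQ$, with the map $N\to U(*)=H\N$. By \eqref{eq: U}, the fiber of $N(X)\to H\N(X)$ over the base point is a point. The fiber over the class of $\varphi\in(X^\circ)^k$ is $Q(\{1,\ldots,k\})/G$, where $G\leq\Sigma_k$ is the stabilizer of $\varphi$. Since $H\N(X)$ is discrete, Lemma \ref{lem: fixed points} shows that $N\to H\N$ is a level equivalence.

By Lemma \ref{lem: maps}, the $\Gamma$-ring $N$ is cofibrant and $\Map(N,R)\simeq\Map(Q(\pt),R(S^0))$. The simplicial commutative monoid $Q(\pt)$ is cofibrant and contractible, so the map $\{1\}\to Q(\pt)$ from the initial monoid is a trivial cofibration. Hence the last mapping space is contractible.
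\end{proof}

\begin{rem}
There is no analogue for associative $\Gamma$-rings, as each of them is stably equivalent to a stably fibrant one \cite{Schwede}. In Lemma \ref{lem: fixed points}, commutativity is needed both for $\psi_r$ to be multiplicative and for $\nu$ to land in the fixed points.
\end{rem}

\section{Consequences for Ring Spectra}\label{sec: ring spectra}

The next result completes the proof of Theorem \ref{thm: intro}.

\begin{thm}\label{thm: algebra}
On special commutative $\Gamma$-rings, the functor $|-|$ lifts canonically to $E_\infty$-algebras over $H\Z$. If $R$ is very special and $n=0$ in $\pi_0R(S^0)$ for some integer $n\geq1$, then $|R|$ is moreover an $E_\infty$-algebra over $H\Z/n$.
\end{thm}

\begin{proof}
The first claim holds because $H\N$ is initial by Theorem \ref{thm: initial}, and $|H\N|\simeq H\Z$.

For the second, let $\bS$ be the commutative $\Gamma$-ring $X\mapsto X$, and let $\bS[x]$ be $X\mapsto X\sm\{1,x,x^2,\ldots\}_+$. The former is the initial commutative $\Gamma$-ring. The latter is free on one generator at $S^0$, so that $\Map_\cR(\bS[x],R)\simeq R(S^0)$. A path from $n$ to $0$ in $R(S^0)$ thus gives a commutative square in $\cR$:
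\[
\begin{tikzcd}[column sep=large]
\bS[x]\ar{r}{x\mapsto n}\ar{d}[swap]{x\mapsto0} & H\N\ar{d}\\
\bS\ar{r} & R.
\end{tikzcd}
\]
We obtain a map of $E_\infty$-rings $H\Z\sm_{|\bS[x]|}|\bS|\to|R|$. As a module over $|\bS[x]|$, the sphere $|\bS|$ is the cofiber of multiplication by $x$. So the source is the cofiber of $n$ on $H\Z$. It is a discrete $E_\infty$-ring with $\pi_0=\Z/n$, and is therefore $H\Z/n$.
\end{proof}

\begin{cor}\label{cor: strict model}
Let $E$ be an $E_\infty$-ring, not necessarily connective. Suppose that the lax symmetric monoidal functor $\Omega^\infty(E\sm-):\Gamma\to\cS$ is equivalent to a commutative $\Gamma$-ring $R$. Then $E$ is an $E_\infty$-algebra over $H\Z$. If $n=0$ in $\pi_0E$ for some $n\geq1$, then $E$ is an $E_\infty$-algebra over $H\Z/n$.
\end{cor}

\begin{proof}
The $\Gamma$-ring $R$ is very special, with $\pi_0R(S^0)=\pi_0E$. Under \eqref{eq: stabilization}, the given equivalence is adjoint to a map of $E_\infty$-rings $|R|\to E$. Now apply Theorem \ref{thm: algebra}.
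\end{proof}

We now turn to Lewis's problem for an arbitrary stable homotopy theory. Let $\cC$ be a stable presentably symmetric monoidal $\infty$-category with unit $\mathbf 1$, and let $u:\Sp\to\cC$ be the canonical symmetric monoidal left adjoint.

\begin{defi}
A \emph{strict zeroth space functor} for $\cC$ consists of an ordinary symmetric monoidal category $\mathsf M$ with a zero object, and lax symmetric monoidal functors:
\[
\lambda:\mathsf M\longrightarrow\cC,\qquad\sigma:\Gamma\longrightarrow\mathsf M,\qquad\omega:\mathsf M\longrightarrow\sset_*.
\]
We require that $\sigma$ and $\omega$ preserve zero objects, and that there be equivalences $\lambda\sigma\simeq u\Sigma^\infty$ and $\omega\simeq\Map_\cC(\mathbf 1,\lambda(-))$ of lax symmetric monoidal functors to $\cC$ and to $\cS$ respectively.
\end{defi}

Typically, $\mathsf M$ consists of the cofibrant objects of a model category for $\cC$, the functor $\lambda$ is the localization, and $\sigma(X)$ is a wedge of copies of the unit. We do not ask that $\omega$ be corepresentable or have an adjoint. Functors to topological spaces are covered by taking singular complexes.

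\begin{cor}\label{cor: lewis}
If $\cC$ has a strict zeroth space functor, then $\cC$ is $\Z$-linear: there is a colimit-preserving symmetric monoidal functor $\Mod_{H\Z}(\Sp)\to\cC$.
\end{cor}

\begin{proof}
Let $v$ be the right adjoint of $u$, and let $E$ be the $E_\infty$-ring $v(\mathbf 1)$. The canonical lax symmetric monoidal transformation $E\sm Y\to vu(Y)$ is an equivalence for finite spectra $Y$. So the commutative $\Gamma$-ring $\omega\sigma$ is equivalent to $\Omega^\infty(E\sm-)$. Corollary \ref{cor: strict model} gives a map $H\Z\to E$, which is adjoint to a map $u(H\Z)\to\mathbf 1$ in $\CAlg(\cC)$. The required functor is $u$ followed by extension of scalars along this map.
\end{proof}

\begin{ex}\label{ex: two-stage}
Szymik \cite{Szymik} showed that the versal $E_\infty$-ring $\bS/\!/2$ of characteristic $2$, which is connective with $\pi_0=\F_2$, receives no $E_\infty$-map from $H\F_2$. Its Postnikov tower consists of square-zero extensions \cite[7.4.1.28]{HA}. Thus the obstructions to such a map lie in the groups $\mathsf{Hom}(\pi_kL,\pi_{k-1}(\bS/\!/2))$ for $k\geq2$, where $L$ is the $E_\infty$-cotangent complex of $H\F_2$ over the sphere. Hence there is a non-zero map $d:L\to\Sigma^kH\F_2$ of $H\F_2$-modules for some $k\geq2$. Let $E$ be the corresponding square-zero extension, that is, the pullback of $E_\infty$-rings:
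\[
\begin{tikzcd}
E\ar{r}\ar{d} & H\F_2\ar{d}{0}\\
H\F_2\ar{r}{d} & H\F_2\vee\Sigma^kH\F_2.
\end{tikzcd}
\]
We have $\pi_0E=\F_2$. An $E_\infty$-map $H\F_2\to E$ would split the extension and force $d=0$. By Theorem \ref{thm: algebra}, the ring spectrum $E$ has no model as a very special commutative $\Gamma$-ring.

Lawson's obstruction vanishes on $E$, since its zeroth homology is spanned by the unit. Lewis's argument does not apply either. Indeed $\Omega^\infty H\F_2=S^0$ is the initial $E_\infty$-monoid in pointed spaces under the smash product, so $d$ and $0$ agree on multiplicative $E_\infty$-spaces. Thus $\Omega^\infty E$ is multiplicatively the same as for the trivial extension, and so is equivalent to a simplicial commutative monoid.
\end{ex}

\section{Comparison with Simplicial Commutative Rings}\label{sec: comparison}

Let $\cR_\Q\subseteq\cR$ be the full subcategory of very special $R$ such that $\pi_0R(S^0)$ is a $\Q$-algebra.

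\begin{thm}\label{thm: comparison}
The functor $B\mapsto HB$ has the following properties.
\begin{enumerate}[label=\upshape\textbf{(\roman*)}]
\item\label{item: rational} It induces an equivalence from the $\infty$-category of simplicial commutative $\Q$-algebras to $\cR_\Q$.
\item\label{item: integral} There is a stably fibrant commutative $\Gamma$-ring which is not equivalent in $\cR$ to $HB$ for any simplicial commutative ring $B$.
\end{enumerate}
\end{thm}

For \ref{item: rational}, we extend Theorem \ref{thm: initial} from $\N$ to polynomial semirings.

\begin{lem}\label{lem: polynomial}
For $R$ in $\cR_\Q$, evaluation at the generators is an equivalence:
\[
\Map_\cR\big(H\N[x_1,\ldots,x_n],R\big)\stackrel{\simeq}{\longrightarrow}R(S^0)^n.
\]
\end{lem}

\begin{proof}
We may assume that $R$ is level fibrant. Let $A$ be the free commutative monoid on $x_1,\ldots,x_n$, and let $M\to A^\bullet$ be a trivial fibration with $M$ cofibrant. Lifts of the generators define a weak equivalence $A\to M(\pt)$ of cofibrant simplicial commutative monoids. By Lemma \ref{lem: maps}, evaluation at these lifts is a weak equivalence $\Map(UM,R)\to R(S^0)^n$. It remains to show that $\Map_\cR(-,R)$ inverts the map $f:UM\to U(A^\bullet)=H\N[A]$.

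Away from the base point, each level of $f$ is a disjoint union of maps $M(S)/G\to A^S/G$ with $G$ finite. These are rational homology isomorphisms, since $H_*(Y/G;\Q)\cong H_*(Y;\Q)_G$ for every $G$-simplicial set $Y$. Regard $f$ as a map of functors on $\mathcal F^\op$, as in Proposition \ref{prop: varieties}\ref{item: presheaves}. The values of these functors are finite products of levels, so $f$ is objectwise a rational homology isomorphism. In particular it is objectwise a bijection on components.

Each value $W$ of the functor associated with $R$ is equivalent to a finite power of $R(S^0)$. The components of $W$ are simple spaces with rational homotopy groups, so $\Map(-,W)$ inverts rational homology isomorphisms. A space of natural transformations is the end of the mapping spaces between the values \cite[Proposition 5.1]{GHN}. Hence $\Map_\cR(f,R)$ is an equivalence.
\end{proof}

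\begin{proof}[Proof of Theorem \ref{thm: comparison}\ref{item: rational}]
We work in the $\infty$-category of simplicial commutative semirings. It contains that of simplicial commutative $\Q$-algebras as the full subcategory of those $B$ for which $\pi_0B$ is a $\Q$-algebra. To see this, it suffices to check that $B\to\Q\otimes_\N B$ is a weak equivalence when such a $B$ is degreewise polynomial. A free commutative monoid and its group completion have equivalent classifying spaces. Hence so do the additive monoids $B$ and $\Z\otimes_\N B$. Both are grouplike, so $B\to\Z\otimes_\N B$ is a weak equivalence. The claim follows as $\Q$ is flat over $\Z$.

The functor $H$ preserves sifted colimits, since these are computed on underlying spaces and commute with finite products. Let $C$ be a simplicial commutative $\Q$-algebra. By Lemma \ref{lem: polynomial}, the map of derived mapping spaces $\Map(B,C)\to\Map_\cR(HB,HC)$ is an equivalence when $B$ is a finitely generated polynomial semiring. It is thus an equivalence for all $B$, which proves full faithfulness.

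Now let $R$ be in $\cR_\Q$. By Lemma \ref{lem: polynomial}, the functor $B\mapsto\Map_\cR(HB,R)$ sends finite coproducts of finitely generated polynomial semirings to products. It also sends sifted colimits to limits. By Proposition \ref{prop: varieties}\ref{item: presheaves}, it is represented by a simplicial commutative semiring $C$. Taking $B=\N[x]$ shows that the universal map $HC\to R$ is an equivalence at $S^0$. Both sides are special, so it is a level equivalence. In particular $\pi_0C$ is a $\Q$-algebra.
\end{proof}

For \ref{item: integral}, we compare two ways of forming strictly commutative sums of copies of an element $b$. One can multiply $b$ with the map $H\N\to R$ of Theorem \ref{thm: initial}. One can also multiply elements $1+bs$ in a square-zero extension. Let us make the second construction precise.

For $X$ in $\Gamma$, make $S^0\vee X$ into a commutative monoid in $(\Gamma,\sm)$, with unit the inclusion of $S^0$, and with the product of any two elements of $X$ equal to the base point. Then $R(S^0\vee X)$ is a simplicial commutative monoid, naturally in $X$ and in the commutative $\Gamma$-ring $R$. Let $\varepsilon:S^0\vee X\to S^0$ and $\pi:S^0\vee X\to X$ be the two collapse maps. Let $X'$ be obtained from $X$ by gluing the vertex $0$ of $\Delta^1$ to the base point, and take the vertex $1$ as the new base point. The natural map $\SP(X')\to\SP(X)=H\N(X)$ is a weak equivalence, because $\SP(X')\cong\SP(X)\times\SP(\Delta^1)$.

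Let $D(R)$ be the simplicial set of pairs $(a,\gamma)$, where $a\in R(S^0\vee S^0)$ and $\gamma\in R(S^0)^{\Delta^1}$ is a path from $\varepsilon_*a$ to $1$. A vertex of $D(R)$ defines a natural map $X'\to R(S^0\vee X)$ taking the base point to $1$. It sends $s\in X$, viewed as a map $S^0\to X$, to $(\id\vee s)_*a$, and it is given by $\gamma$ on $\Delta^1$. Extending multiplicatively, we obtain:
\[
\begin{tikzcd}
H\N(X) & \SP(X')\ar{l}[swap]{\simeq}\ar{r} & R(S^0\vee X)\ar{r}{\pi_*} & R(X).
\end{tikzcd}
\]
This is a morphism $\ell(a,\gamma):H\N\to R$ in the homotopy category of $\Fun(\Gamma,\cS)$. Applying the construction to $R^{\Delta^1}$ shows that it depends only on the component of $(a,\gamma)$ in $D(R)$.

If $R$ is special, let $t(a):H\N\to R$ be the map of Theorem \ref{thm: initial} followed by multiplication by the vertex $\pi_*a\in R(S^0)$. Both $\ell$ and $t$ are natural for maps of special commutative $\Gamma$-rings. For $t$, this follows from the uniqueness in Theorem \ref{thm: initial}.

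\begin{lem}\label{lem: two additions}
Suppose that $R$ is equivalent in $\cR$ to $HB$, for a simplicial commutative ring $B$. Then $\ell(a,\gamma)=t(a)$ for every vertex $(a,\gamma)$ of $D(R)$.
\end{lem}

\begin{proof}
Suppose first that $R=HB$. Then $R(S^0\vee X)$ is the trivial square-zero extension $B\oplus HB(X)$, and $D(R)$ is the product of $B$ with the contractible space of paths in $B$ ending at $1$. So we may assume, without changing $b=\pi_*a$, that $a=(1,b)$ and that $\gamma$ is constant. The claim then follows from the identity:
\[
\prod_{s\in X^\circ}(1+bs)^{n_s}=1+b\sum_{s\in X^\circ}n_s\,s.
\]

In general, choose a trivial fibration $p:R'\to R$ with $R'$ cofibrant. As $HB$ is level fibrant, there is a level equivalence $q:R'\to HB$. Lift $a$ along $p$ to a vertex $a'$, and then lift $\gamma$ to a path $\gamma'$ from $\varepsilon_*a'$ to $1$. The first case gives $q\circ\ell(a',\gamma')=q\circ t(a')$. Hence $\ell(a',\gamma')=t(a')$, and we conclude by composing with $p$.
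\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: comparison}\ref{item: integral}]
For a pointed set $K$, let $F(K)=\rZ[\rZ[K]]$, where $\rZ[K]$ is pointed by $0$. Write $[c]\in F(K)$ for the class of $c\in\rZ[K]$, so that $[0]=0$. An element $b\in\rZ[X]$ defines a homomorphism:
\[
F(K)\longrightarrow F(X\sm K),\qquad[c]\longmapsto[b\otimes c].
\]
This action is natural, unital and associative, although it is not additive in $b$. It passes to the $\Gamma$-object in simplicial abelian groups:
\[
P(X)=\mathsf{colim}_n\,\Omega^nF(X\sm S^n).
\]
As recalled in Section \ref{sec: definitions}, the $\Gamma$-space $P$ is very special and $|F|\to|P|$ is an equivalence. Define:
\[
R(X)=\rZ[X]\times P(X),\qquad(b,m)\cdot(b',m')=\big(b\otimes b',\;b\cdot m'+\tau_*(b'\cdot m)\big),
\]
where $\tau$ is the twist of the smash product. This product is natural and commutative, the base point $(0,0)$ is absorbing, and $(1,0)$ is a unit. It is associative because each $b$ acts additively on $P$. So $R$ is a commutative $\Gamma$-ring. It is very special and takes values in Kan complexes, hence it is stably fibrant.

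Let $e$ be the non-base point of the second summand of $S^0\vee S^0$, and let $a=(1,[e])\in R(S^0\vee S^0)$. Then $\varepsilon_*a=1$, and we take $\gamma$ constant. In the monoid $R(S^0\vee X)$ we have $(1,m)(1,m')=(1,m+m')$. Moreover, $b\mapsto(b,0)$ is a map of commutative $\Gamma$-rings $H\N\to R$, so it is the map of Theorem \ref{thm: initial}. Therefore $\ell(a,\gamma)$ and $t(a)$ are the composites with $F\to P\subset R$ of the two maps $H\N\to F$ given by:
\[
\ell_0\Big(\sum n_s\,s\Big)=\sum n_s\,[s],\qquad t_0\Big(\sum n_s\,s\Big)=\Big[\sum n_s\,s\Big].
\]
The $\Gamma$-space $P$ is a retract of $R$, and $|F|\simeq|P|$. By Lemma \ref{lem: two additions}, it suffices to show that the maps of spectra $|\ell_0|$ and $|t_0|$ are not homotopic.

Consider the projection from $F$ to the $\Gamma$-space $\overline F(X)=\rZ[\rZ[X]/X]$, where $\rZ[X]/X$ is the quotient of pointed sets. Its composite with $\ell_0$ is zero. Its composite with $t_0$, evaluated on $S^n$ for $n\geq1$, is:
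\[
\SP(S^n)\longrightarrow\rZ[S^n]\longrightarrow\rZ[S^n]/S^n\longrightarrow\rZ\big[\rZ[S^n]/S^n\big].
\]
The first map is a weak equivalence, and the second is an isomorphism on $H_{n+2}(-;\F_2)$. The third is injective on mod $2$ homology: every reduced mod $2$ cohomology class of a pointed simplicial set $K$ is represented by a map to a simplicial abelian group, and so extends over $\rZ[K]$. Passing to the colimit over $n$, we see that $H_2(H\Z;\F_2)\cong\F_2$ injects into $H_2(|\overline F|;\F_2)$. Thus $|\ell_0|$ and $|t_0|$ are not homotopic.
\end{proof}

\end{document}
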